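\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{Uniqueness of the moduli space of logarithmic states in critical massive gravities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-particle logarithmic sector of critical topologically massive gravity has been assigned the Calabi-Yau moduli space $S^n(\C^2)$ on the strength of its partition function $Z_n$. We ask whether $Z_n$ determines this space. The Calabi-Yau property is not enough: for every $n\geq 2$ we construct a different Gorenstein cone with the same bigraded Hilbert series. We then prove that $S^n(\C^2)$ is the only hyperk\"ahler cone with Hilbert series $Z_n$. It is also the only symplectic cone in which the denominator of $Z_n$ is realized by primary operators. The proof rests on two general results. One is an algebraic characterization of the orbifolds $(V\oplus V^*)/G$. The other is a sharp bound on the second derivative of the volume of a bigraded hyperk\"ahler cone, which only these orbifolds attain.
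\end{abstract}

\tableofcontents

\section{Introduction}

Adding a gravitational Chern-Simons term to three-dimensional gravity gives it a propagating massive mode \cite{DJT}. On AdS$_3$ there is a critical coupling at which one central charge vanishes \cite{LSS}. At that coupling the massive mode becomes a logarithmic partner of the graviton, which led to the proposal of a dual logarithmic CFT \cite{GJ}. The one-loop partition function was obtained in \cite{GGV}, and its logarithmic factor was organized by particle number in \cite{MZ}.

A geometric reading of this factor was given by Mvondo-She \cite{MS19}. He observed that the $n$-particle term $Z_n$ is the Hilbert series of the symmetric product $S^n(\C^2)$, and used the palindromic numerator of $Z_n$ to conclude that the moduli space of logarithmic states is Calabi-Yau. The numerators have since been written in terms of Kostka-Foulkes polynomials \cite{MS24}. They count permutations by two major indices \cite{GG}, and the corresponding primary and secondary invariants were recently studied in \cite{dMKR}.

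These results start from the space and compute its Hilbert series. The identification of a moduli space from a partition function goes in the opposite direction, and this step can fail. Non-isomorphic rings can share a Hilbert series \cite{St78}, and so can inequivalent symplectic quotients \cite{HLS}. In this paper we supply the missing step. We show that Calabi-Yau cones with Hilbert series $Z_n$ are not unique, whereas hyperk\"ahler cones with Hilbert series $Z_n$ are. We do not assume that the cone is an orbifold, that its link is smooth, or that it has a resolution. To our knowledge no such uniqueness theorem was available.

The closest results we know are Namikawa's characterizations of nilpotent orbit closures and of toric hyperk\"ahler varieties among symplectic cones \cite{N1,N2}, which start from a large symmetry group. Our algebraic argument was inspired by the characterization of projective space through families of rational curves \cite{CMSB}. Recent work on finite images of smooth varieties \cite{Liu} bears on the base of the fibrations that we meet, but not on their total space, and we do not use it. Our volume bound is in the spirit of the Bishop and Lichnerowicz bounds of \cite{GMSY}, and uses the volume formula of \cite{MSY,CS}.

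The plan of the paper is the following. In section 2, we recall the partition function and state the main theorem. In section 3, we construct the other Calabi-Yau cones. In section 4, we give the algebraic criterion for a symplectic cone to be an orbifold. In section 5, we prove the volume bound, with the pointwise computation placed in an appendix. In section 6, we recover the symmetric group from $Z_n$ and complete the proof. Sections 7 and 8 contain a discussion and some open questions.

\section{Partition functions and their realizations}

\subsection{The logarithmic sector}

The logarithmic factor of the one-loop partition function is \cite{GGV,MZ}
\begin{equation}
Z_{\rm log}(\nu;q,\bar q)=\prod_{m,\bar m\geq 0}\frac{1}{1-\nu q^m\bar q^{\bar m}}=\sum_{n\geq 0}Z_n(q,\bar q)\,\nu^n ,
\end{equation}
with $\nu=q^2$ for topologically massive gravity. Its coefficients are \cite{MS19}
\begin{equation}\label{Zn}
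Z_n=\frac1{n!}\sum_{g\in S_n}\frac{1}{\det(1-qg)\det(1-\bar qg)}=\frac{P_n(q,\bar q)}{\prod_{k=1}^n(1-q^k)(1-\bar q^k)},
\end{equation}
where $g$ is a permutation matrix and $P_n$ is the palindromic numerator.

\subsection{Preliminaries}

\begin{definition}
A \emph{bigraded cone} is a variety $X=\Spec R$, where $R=\bigoplus_{i,j\geq0}R_{i,j}$ is a finitely generated normal domain with $R_{0,0}=\C$. Its Hilbert series is $H_X=\sum\dim R_{i,j}\,q^i\bar q^j$. It is a \emph{realization} of $Z_n$ if $H_X=Z_n$.
\end{definition}

The torus $T=(\C^*)^2$ acts on $X$. Since $i,j\geq 0$, the action extends to all pairs $(\lambda,\bar\lambda)\in\C^2$, and $(0,0)$ sends $X$ to its vertex. The two \emph{chiral rings}
\[
A=\bigoplus_iR_{i,0},\qquad \bar A=\bigoplus_jR_{0,j}
\]
are rings of invariants of $\C^*$, so they are normal and finitely generated. We write $\pi:X\to B=\Spec A$ and $\bar\pi:X\to\bar B=\Spec\bar A$ for the projections.

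\begin{definition}
The cone $X$ is \emph{symplectic} if $R$ has a Poisson bracket of bidegree $(-1,-1)$ that is nondegenerate at a general point. It is \emph{chirally finite} if $\Pi=(\pi,\bar\pi):X\to B\times\bar B$ is a finite map.
\end{definition}

By the graded Nakayama lemma, $X$ is chirally finite exactly when the vertex is the only common zero of the chiral functions of positive degree. This holds if the denominator of Eq.~(\ref{Zn}) is realized by primary operators, that is, if $R$ is a finite module over $2n$ elements of bidegrees $(k,0)$ and $(0,k)$.

\begin{definition}\label{hk}
The cone $X$ is \emph{hyperk\"ahler} if its smooth locus $X_{\rm reg}$ has a hyperk\"ahler metric, with complex structures $I$, $J$, $K=IJ$ of which $I$ is the given one, such that:
\begin{enumerate}
\item the form $\Omega=\omega_J+i\omega_K$ is algebraic of bidegree $(1,1)$, and $U(1)^2\subset T$ acts by isometries;
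\item the generator $u$ of the dilations $(e^\tau,e^\tau)$ satisfies $\nabla u={\rm id}$, and $\rho=|u|^2$ extends to a continuous function on $X$, positive away from the vertex;
\item the vector fields $Iu$, $Ju$, $Ku$ integrate to an action of $SU(2)$ on $X_{\rm reg}$.
\end{enumerate}
\end{definition}

This is the usual notion of a hyperk\"ahler cone \cite{Sw}, with singularities allowed. The function $\rho$ is the squared radius, and the $SU(2)$ is the R-symmetry. By normality, $\Omega^{-1}$ defines a bracket on $R$, so a hyperk\"ahler cone is symplectic.

For a finite group $G\subset GL(V)$, the orbifold $(V\oplus V^*)/G$ has all three properties. Here the coordinates on $V$ and on $V^*$ have bidegrees $(1,0)$ and $(0,1)$. The symmetric product is the case $V=\C^n$, $G=S_n$. Our main result is the following converse.

\begin{theorem}\label{main}
Let $X$ be a realization of $Z_n$, with $n\geq1$. Suppose that either
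\begin{enumerate}
\item[(a)] $X$ is hyperk\"ahler, or
\item[(b)] $X$ is symplectic and chirally finite.
\end{enumerate}
Then $X\simeq S^n(\C^2)$ as a bigraded Poisson variety.
\end{theorem}

\section{Other Calabi-Yau realizations}

In this section, we show that the symplectic structure cannot be left out of Theorem \ref{main}. As in \cite{MS19}, we call an affine cone Calabi-Yau when it is Gorenstein.

We start with $n=2$. Take $x,y$ of bidegrees $(1,0),(0,1)$, and $a,b,c$ of bidegrees $(2,0),(1,1),(0,2)$. The symmetric product is the hypersurface $ac=b^2$ in $\C^5$. The hypersurface
\[
ac=b^2-x^2y^2
\]
has the same Hilbert series. The first is singular along a plane and the second along two lines, so they are not isomorphic. The construction extends to every $n$.

\begin{proposition}\label{fake}
For each $n\geq2$ there is a chirally finite realization $X^\flat$ of $Z_n$ that is Gorenstein, has rational singularities, and is not isomorphic to $S^n(\C^2)$.
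\end{proposition}

\begin{proof}
Let $\mathfrak h=\C^{n-1}$ be the reflection representation of $S_n$, and put $R_0=\C[\mathfrak h\oplus\mathfrak h^*]^{S_n}$. This ring is normal and Gorenstein, with rational singularities.

We use the Calogero-Moser deformation of $R_0$ \cite{Wi,EG}. It is a commutative algebra $\mathcal Z$, graded by $i-j$ and filtered by $i+j$, such that ${\rm gr}\,\mathcal Z=R_0$ and $\Spec\mathcal Z$ is smooth. Its Rees algebra $\widetilde{\mathcal Z}$ is bigraded and free over $\C[\hbar]$, where $\hbar$ has bidegree $(1,1)$. Its fibre is $R_0$ at $\hbar=0$ and $\mathcal Z$ at $\hbar\neq0$. We set
\[
R^\flat=\widetilde{\mathcal Z}[x,y]/(\hbar-xy),\qquad X^\flat=\Spec R^\flat .
\]
This ring is free over $\C[x,y]$, and $R^\flat/(x,y)=R_0$. Its Hilbert series is therefore that of $R_0[x,y]$, which is $Z_n$.

Since $x,y$ is a regular sequence, the graded ring $R^\flat$ inherits from $R_0$ the properties of being a normal Gorenstein domain. It has rational singularities by Elkik's deformation theorem \cite{El}. The elements $x$, $y$ and the lifts of the invariants of $\mathfrak h$ and of $\mathfrak h^*$ form a system of parameters, so $X^\flat$ is chirally finite.

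The flat map $X^\flat\to\C^2$ has smooth fibres over $xy\neq0$. Its other fibres are singular in codimension two. Hence the singular locus of $X^\flat$ has codimension at least three, while that of $S^n(\C^2)$ has codimension two.
\end{proof}

\section{Symplectic cones and orbifolds}

In this section, we prove the following criterion, in which no Hilbert series appears.

\begin{theorem}\label{alg}
A chirally finite symplectic cone is isomorphic, as a bigraded Poisson variety, to $(V\oplus V^*)/G$ for a finite group $G\subset GL(V)$.
\end{theorem}

Let $\dim X=2n$. The bracket lowers $j$, so $\{A,A\}=0$ and $\dim B\leq n$. Likewise $\dim\bar B\leq n$. Since $\Pi$ is finite, both dimensions equal $n$ and $\Pi$ is surjective. A prime divisor of $X$ is then mapped onto a prime divisor of $B\times\bar B$, so it dominates at least one of the two factors. Each statement about $\pi$ below has a mirror statement about $\bar\pi$.

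\subsection{The generic fibre}

Let $F$ be the fraction field of $A$, with a transcendence basis $z_1,\ldots,z_n$.

\begin{proposition}\label{generic}
We have $R\otimes_AF=F[p_1,\ldots,p_n]$, where the $p_l$ are the unique elements with $j=1$ and $\{z_k,p_l\}=\delta_{kl}$.
\end{proposition}

\begin{proof}
Grade $E=R\otimes_AF$ by $j$, so that $E_0=F$. The derivations $\partial_k=\{z_k,\cdot\}$ are $F$-linear, commute, and lower the degree by one. By nondegeneracy they form a basis of the $F$-derivations of $\C(X)$. An element killed by all of them is thus algebraic over $F$. If it is homogeneous of positive degree, it must vanish.

It follows that the Taylor map $f\mapsto\sum_{|\alpha|=j}(\partial^\alpha f)P^\alpha/\alpha!$, for $f\in E_j$, embeds $E$ as a graded subalgebra of $F[P_1,\ldots,P_n]$. Suppose that it missed a linear form. Then a nonzero $F$-linear combination $\xi$ of the $\partial_k$ would kill $E_1$. For $f\in E_j$, all derivatives of $\xi f$ of order $j-1$ would vanish, giving $\xi f=0$. This contradicts the independence of the $\partial_k$, so the embedding is onto.
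\end{proof}

In the coordinates $(z,p)$ the Poisson matrix has determinant one. Using both projections, we see that \emph{the bracket is nondegenerate at the generic point of every prime divisor of $X$}.

\subsection{Fibres over a divisor}

Let $\Delta\subset B$ be a prime divisor with local ring $O$. Choose $z_1$ to be a uniformizer of $O$, and choose $z_2,\ldots,z_n\in O$ algebraically independent on $\Delta$.

\begin{proposition}\label{divisor}
Exactly one prime divisor $\Gamma\subset X$ has image dense in $\Delta$. If $m=m_\Delta=\ord_\Gamma z_1$, then $R\otimes_AO$ is spanned by the monomials $c\,p^\alpha$ with $c\in F$ and $\ord_\Delta c\geq(1-1/m)\alpha_1$.
\end{proposition}

\begin{proof}
Such divisors are the minimal primes of $z_1$ in $R\otimes_AO$. They exist because $z_1$ is not a unit, and they are homogeneous. Let $\Gamma$ be one of them, with valuation $v$, uniformizer $\varpi$ and $m=v(z_1)$.

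The forms $\varpi^{1-m}dz_1,dz_2,\ldots,dz_n$ are regular and independent at the generic point of $\Gamma$. By nondegeneracy, so are the vector fields
\[
D_1=\varpi^{1-m}\partial_1,\qquad D_k=\partial_k\quad(k\geq2).
\]
They kill $z_1$, so they preserve the ideal $(\varpi)$, and $v(D_kf)\geq v(f)$ for all $f$. The Euler field $\sum p_k\partial_k$ of the $j$-grading is regular. Expanding it in the $D_k$ gives $v(p_1)\geq1-m$, and $v(p_k)\geq0$ for $k\geq2$.

Now let $f=\sum_{|\alpha|=j}c_\alpha p^\alpha$. The last inequalities bound $v(f)$ from below. The identity $\alpha!\,c_\alpha=\partial^\alpha f$ gives the opposite bound $v(c_\alpha)\geq v(f)+(m-1)\alpha_1$. Together they yield
\begin{equation}\label{gauss}
\frac{v(f)}m=\min_\alpha\Big[\ord_\Delta c_\alpha-\Big(1-\frac1m\Big)\alpha_1\Big].
\end{equation}
The right-hand side is non-increasing in $m$. Hence, of any two such divisors, the prime ideal of one contains that of the other, and they coincide. By normality, $R\otimes_AO$ consists of the elements of $F[p]$ with $v\geq0$.
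\end{proof}

\subsection{A volume form on the base}

Choose a homogeneous system of parameters $\theta_1,\ldots,\theta_n$ of $\bar A$, all of degree $d$, and put $N=d^n$. Each $\theta_k$ is a form of degree $d$ in $p$ with coefficients in $F$.

We use two properties of the resultant of such forms \cite[Ch.~13]{GKZ}. It vanishes exactly when the forms have a nontrivial common zero, and a linear substitution of determinant $\delta$ multiplies it by $\delta^N$. Since $R$ is integral over $A[\theta]$, the resultant is nonzero, and we can define
\begin{equation}
\Psi=\frac{(dz_1\wedge\cdots\wedge dz_n)^{\otimes N}}{\Res_p(\theta_1,\ldots,\theta_n)} .
\end{equation}

\begin{proposition}\label{form}
The rational form $\Psi$ on $B$ does not depend on the choice of $z$. It has weight $nN$ under $\C^*$, and $\ord_\Delta\Psi=-N(1-1/m_\Delta)$ for every prime divisor $\Delta$.
\end{proposition}

\begin{proof}
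A change of $z$ transforms $p$ by the Jacobian matrix. The numerator and the denominator are then multiplied by the same power of its determinant.

To find the weight, take $z_k$ homogeneous of degree $d_k$. Then $p_k$ has $i=1-d_k$, while $\theta_k$ has $i=0$. The resultant therefore has weight $N\sum(d_k-1)$, and the numerator has weight $N\sum d_k$.

To find the order, take $z$ adapted to $\Delta$. Put $O'=O[\zeta]$ with $\zeta^m=z_1$, and put $P_1=\zeta^{m-1}p_1$ and $P_k=p_k$ for $k\geq2$. By Proposition \ref{divisor}, $O'[P]$ is an integral extension of $R\otimes_AO$. It is hence integral over $O'[\theta]$. So the $\theta_k$ have no nontrivial common zero modulo $\zeta$, and $\Res_P(\theta)$ is a unit. Finally, $\Res_p(\theta)=\zeta^{(m-1)N}\Res_P(\theta)$.
\end{proof}

In particular, $m_\Delta=1$ for all but finitely many $\Delta$.

\subsection{The orbifold cover}

\begin{proof}[Proof of Theorem \ref{alg}]
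By Proposition \ref{generic} for $\bar\pi$, there is a smooth dense open set $\bar B_0\subset\bar B$ over which $X=V\times\bar B_0$. Here $V=\C^n$, and the first factor of $T$ acts on $V$ by scalars. For $b\in\bar B_0$, the restriction of $\pi$ to the fibre is a finite equivariant map $\varphi_b:V\to B$. Write
\[
\varphi_b^*\Psi=g_b\,({\rm vol}_V)^{\otimes N}.
\]
Let $D\subset V$ be a prime divisor, with image $\Delta$ and ramification index $r$. On the smooth variety $V\times\bar B_0$, near the generic point of $D$, the function $z_1$ is a unit times the $m_\Delta$-th power of a local equation of $\Gamma$. Hence $r\geq m_\Delta$, and
\[
\ord_Dg_b=N(r-1)-rN\Big(1-\frac1{m_\Delta}\Big)=N\Big(\frac r{m_\Delta}-1\Big)\geq0 .
\]
So $g_b$ is a nonzero polynomial. Both $\Psi$ and $({\rm vol}_V)^{\otimes N}$ have weight $nN$, so $g_b$ is constant.

We conclude that $r=m_\Delta$ for every $D$. Moreover, every $\varphi_b$ is \'etale over the open set $B_1\subset B_{\rm reg}$ obtained by removing the $\Delta$ with $m_\Delta>1$. Therefore $\Pi$ is \'etale over $B_1\times\bar B_0$.

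Fix one such map $\varphi:V\to B$ and one mirror map $\bar\varphi:\bar V\to\bar B$. Compare $\Pi$ with
\[
\psi=\varphi\times\bar\varphi:V\times\bar V\to B\times\bar B .
\]
Both maps are unramified over any divisor that dominates both factors. Both have index $m_\Delta$ along every divisor above $\Delta\times\bar B$, and similarly above $B\times\bar\Delta$. By Abhyankar's lemma, a compositum of the function fields of $X$ and of $V\times\bar V$ is unramified in codimension one over each of them.

By purity of the branch locus \cite{SGA}, affine space has no nontrivial connected normal finite cover that is unramified in codimension one. So $\psi$ lifts to a finite map $h:V\times\bar V\to X$, unramified in codimension one. The same argument applied to the Galois closure of $h$ shows that $h$ is Galois. Thus $X=(V\times\bar V)/G$ for a finite group $G$.

The torus $T$ acts by conjugation on the finite set of lifts of $\psi$. A divisible group acts trivially on a finite set, so $h$ is equivariant. For the same reason $T$ commutes with $G$, and $G\subset GL(V)\times GL(\bar V)$.

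The bracket lifts through $h$ outside codimension two, and hence extends to $V\times\bar V$. Having bidegree $(-1,-1)$, it is a constant pairing between the coordinates on $V$ and those on $\bar V$. This pairing is nondegenerate and $G$-invariant, so it identifies $\bar V$ with $V^*$.
\end{proof}

\section{A volume bound for hyperk\"ahler cones}

In this section, we show that for a hyperk\"ahler cone, chiral finiteness can be read from the Hilbert series. Let $\dim_\C X=2n$. For rational $\sigma\in(-1,1)$, define
\begin{equation}
\Vol(\sigma)=\lim_{\epsilon\to0^+}\epsilon^{2n}H_X\big(e^{-(1+\sigma)\epsilon},e^{-(1-\sigma)\epsilon}\big).
\end{equation}
Proposition \ref{volume} below shows that this extends to an analytic function of $\sigma$.

\begin{theorem}\label{bound}
Every bigraded hyperk\"ahler cone of dimension $2n$ satisfies
\begin{equation}
\Vol''(0)\leq2n\Vol(0).
\end{equation}
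Equality holds if and only if $X\simeq(V\oplus V^*)/G$ as a bigraded Poisson variety, for a finite group $G\subset GL(V)$.
\end{theorem}

\subsection{The angular momentum field}

Let $k$ be the Killing field that generates $(e^{i\vartheta},e^{-i\vartheta})$. It preserves $I$, $J$, $K$ and commutes with $u$. Hence $M=\nabla k$ is skew, commutes with $I$, $J$, $K$, and satisfies $Mu=k$. In particular $\langle k,u\rangle=0$. Put
\[
w=|k|^2,\qquad\mu=\langle k,Iu\rangle,\qquad s=\mu/\rho .
\]
Differentiation gives
\begin{equation}\label{grads}
\nabla\rho=2u,\qquad\nabla\mu=-2Ik,\qquad\nabla w=-2Mk .
\end{equation}
The gradients of $\langle k,Ju\rangle$ and $\langle k,Ku\rangle$ are likewise $-2Jk$ and $-2Kk$. It follows that $SU(2)$ fixes $\rho$ and $w$, and rotates $(\langle k,Iu\rangle,\langle k,Ju\rangle,\langle k,Ku\rangle)$ as a vector.

The real flow $\gamma_\tau=(e^\tau,e^{-\tau})$ is generated by $-Ik$. Along it,
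\begin{equation}\label{flow}
\rho'=2\mu,\qquad\mu'=2w .
\end{equation}
Since $\mu^2\leq w\rho$, the function $s=\frac12(\log\rho)'$ is non-decreasing along the flow. On the other hand, $\rho(\gamma_\tau x)=e^{2\tau}\rho\big((1,e^{-2\tau})x\big)$ is $O(e^{2\tau})$ as $\tau\to\infty$, because $(1,e^{-2\tau})x$ converges. This and its mirror give
\begin{equation}\label{sbound}
|s|\leq1 .
\end{equation}
The key step is to strengthen this bound on one component of $k$ to a bound on its length.

\begin{proposition}\label{max}
We have $w\leq\rho$ on $X_{\rm reg}$.
\end{proposition}

\begin{proof}
We apply the maximum principle, with a plurisubharmonic barrier along the singular locus as in \cite{Ts}. Let
\[
Y=\{\langle k,Ju\rangle=\langle k,Ku\rangle=0\}\subset X_{\rm reg}.
\]
Where $k\neq0$, this is an $I$-complex submanifold with normal space spanned by $Jk$ and $Kk$. Put $U=\rho/w$.

For a tangent vector $y$, write $\Lambda_yf=\Hess f(y,y)+\Hess f(Iy,Iy)$ for the Levi form. At a point of $Y$ with $\rho=1$ and $s\neq0$, define
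\begin{equation}\label{vz}
a=w-s^2,\qquad v=k-sIu,\qquad z=Jv+\frac as\,Ku,\qquad Q=8a+\frac{4a^2}{s^2},
\end{equation}
\begin{equation}\label{Dop}
\mathcal Df=\Lambda_vf+\Lambda_zf-\Big(8s+\frac{4a}s\Big)df(Iv).
\end{equation}
In Appendix \ref{app} we check that $v$ and $z$ are tangent to $Y$, and that
\begin{equation}\label{three}
\mathcal DU\leq0,\qquad\mathcal D\log\rho=Q,\qquad\mathcal D\log|s|=Q .
\end{equation}
The Levi form commutes with restriction to a complex submanifold. Hence $\mathcal Df\leq0$ at any such point where $f|_Y$ has a local maximum.

Suppose now that $w>\rho$ somewhere. After a dilation and an $SU(2)$ rotation, this happens at a point $x_0\in Y$ with $\rho=1$. The flow $\gamma$ is tangent to $Y$ and has $\mu'=2w>0$ there, so we may assume $s(x_0)\neq0$. Fix $\delta>0$ with $w(x_0)>1+2\delta$.

Choose bihomogeneous functions $f_l$, of the same total degree $d$, whose common zeros are the singular locus together with the vertex. The function $\beta=\log\sum|f_l|^2$ is plurisubharmonic. Since $Iv=Ik+su$, the weights of the $f_l$ give $|d\beta(Iv)|\leq4d$. Where $a\geq\delta$, we obtain from Eq.~(\ref{sbound})
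\[
\mathcal D\beta\geq-4d\Big(8|s|+\frac{4a}{|s|}\Big)\geq-\frac{4d}\delta\,Q .
\]
Fix $C>d+4d/\delta$, and put
\[
\Theta=\beta-d\log\rho+C\log|s| .
\]
Then $\mathcal D\Theta>0$ wherever $a\geq\delta$. The function $\Theta$ is invariant under dilations and bounded above. On the compact set $\{\rho=1\}\subset X$, it tends to $-\infty$ near the singular locus and as $s\to0$.

Since $U>0$, for each $\varepsilon>0$ the function $-U+\varepsilon\Theta$ attains its maximum over $Y\cap\{s\neq0\}$, at a point $x_\varepsilon$ with $\rho=1$. Comparison with $x_0$ gives
\[
U(x_\varepsilon)\leq U(x_0)+\varepsilon\big(\sup\Theta-\Theta(x_0)\big).
\]
For small $\varepsilon$ we thus have $w(x_\varepsilon)>1+\delta$, and hence $a>\delta$. But then $\mathcal D(-U+\varepsilon\Theta)>0$ at a maximum, which is impossible.
\end{proof}

\subsection{The volume function}

Let $\langle\,\cdot\,\rangle_L$ denote the Riemannian average over the link $L=\{\rho=1\}\cap X_{\rm reg}$.

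\begin{proposition}\label{volume}
The link has finite volume, and
\begin{equation}\label{MSY}
\Vol(\sigma)=\Vol(0)\,\big\langle(1+\sigma s)^{-2n}\big\rangle_L,\qquad\Vol''(0)=2n\,\langle w\rangle_L\Vol(0).
\end{equation}
\end{proposition}

\begin{proof}
The first formula is that of \cite{MSY,CS}. We recall its proof to show that the singularities do not affect it.

For rational $\sigma$, a multiple of $(1+\sigma)i+(1-\sigma)j$ is a positive grading of $R$. Up to the normalization of this grading, $\Vol(\sigma)$ is the degree of the corresponding ample $\mathbb Q$-line bundle on ${\rm Proj}\,R$. By Eqs.~(\ref{flow}) and (\ref{sbound}), the set $\{\rho=1\}$ meets each real orbit of the grading, other than the vertex, exactly once. It therefore defines a continuous Hermitian metric on the line bundle.

Let $\eta=\langle Iu,\cdot\rangle$ be the contact form of $L$. On the smooth locus, the Hermitian metric has connection form
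\[
\eta_\sigma=\frac{\eta}{\eta(Iu+\sigma k)}=\frac\eta{1+\sigma s}.
\]
Its curvature is positive, being a positive multiple of $d\eta$ on $\ker\eta$. On a resolution of ${\rm Proj}\,R$ the local weights of the metric are bounded, so they are plurisubharmonic everywhere. By Bedford-Taylor theory \cite{BT}, the Monge-Amp\`ere measure then has total mass equal to the degree, and puts no mass on proper analytic subsets. With a constant $c_n$ depending only on $n$, this gives
\[
\Vol(\sigma)=c_n\int_L\eta_\sigma\wedge(d\eta_\sigma)^{2n-1}=c_n\int_L(1+\sigma s)^{-2n}\,\eta\wedge(d\eta)^{2n-1}.
\]
The last form is a constant multiple of the Riemannian volume form, which proves the first formula. In particular $\Vol''(0)=2n(2n+1)\langle s^2\rangle_L\Vol(0)$.

Next, $\gamma_\tau$ preserves $\Omega$, and so preserves the Riemannian volume of $X_{\rm reg}$. Hence $\int e^{-\rho\circ\gamma_\tau}$ does not depend on $\tau$. The bounds $|\mu|\leq\rho$ and $w\leq\rho$ allow us to differentiate twice under the integral sign. By Eq.~(\ref{flow}), this gives
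\[
\int\mu^2e^{-\rho}=\int w\,e^{-\rho}.
\]
Radial integration in real dimension $4n$ turns this into $(2n+1)\langle s^2\rangle_L=\langle w\rangle_L$.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem \ref{bound}]
The inequality follows from Propositions \ref{max} and \ref{volume}. For an orbifold, Molien's formula gives $\Vol(\sigma)=(1-\sigma^2)^{-n}/|G|$, which attains it.

Conversely, equality forces $w=\rho$ on $X_{\rm reg}$. Then $\rho''=4\rho$ along $\gamma$, so that
\[
\rho(\gamma_\tau x)+\rho(\gamma_{-\tau}x)=2\cosh(2\tau)\,\rho(x).
\]
By continuity this holds on all of $X$. Dividing by $e^{2\tau}$ and letting $\tau\to\infty$, we find
\begin{equation}
\rho(x)=\rho\big((1,0)x\big)+\rho\big((0,1)x\big).
\end{equation}
If all chiral functions of positive degree vanish at $x$, then $(1,0)x$ and $(0,1)x$ are both the vertex. So $\rho(x)=0$, and $x$ is the vertex. Hence $X$ is chirally finite, and Theorem \ref{alg} applies.
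\end{proof}

\section{Moduli space of logarithmic states}

It remains to identify the group. Some care is needed, because a Molien series can look like that of a polynomial ring even when the group is not generated by reflections \cite{St78}.

\begin{proposition}\label{group}
If $(V\oplus V^*)/G$ has Hilbert series $Z_n$, with $G\subset GL(V)$ finite, then $G\simeq S_n$ and $V$ is its permutation representation.
\end{proposition}

\begin{proof}
Setting $\bar q=0$ shows that $\C[V]^G$ has Hilbert series $\prod_{k=1}^n(1-q^k)^{-1}$. The Laurent expansion of a Molien series at $q=1$ begins \cite{St79}
\[
\frac1{|G|}\,\frac1{(1-q)^{\dim V}}+\frac{\#\{\text{reflections}\}}{2|G|}\,\frac1{(1-q)^{\dim V-1}}+\cdots .
\]
Hence $\dim V=n$, $|G|=n!$, and $G$ contains $\binom n2$ reflections. Also $\dim R_{1,0}=1$, so $V=\C\oplus V_1$ with $V_1^G=0$. This settles the cases $n\leq2$.

For $n\geq3$, Eq.~(\ref{Zn}) gives
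\[
\dim R_{1,1}=2,\qquad\dim R_{2,0}=2,\qquad\dim R_{3,0}=3 .
\]
Since $R_{1,1}={\rm End}_G(V)$, the representation $V_1$ is irreducible. The other two numbers show that $V_1$ has an invariant quadratic form and an invariant cubic form. The quadratic form makes $V_1$ a real representation. So the reflections of $G$ generate a nontrivial normal Coxeter subgroup $W$.

By irreducibility, $V_1^W=0$ and $G$ permutes the irreducible components of $W$ transitively. Say there are $r$ components, each of rank $\ell$, so that $r\ell=n-1$. The cubic form is $W$-invariant, so the components have a basic invariant of degree three. Among irreducible finite Coxeter groups, this happens only in type $A$ \cite{Hu}. Counting reflections gives
\[
\frac{r\ell(\ell+1)}2=\frac{n(n-1)}2,
\]
so $\ell=n-1$ and $r=1$. Thus $W=S_n$ in its reflection representation. Finally $G=W$, because both groups have order $n!$.
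\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pole of $Z_n$ at $q=\bar q=1$ shows that $\dim X=2n$. Only the identity permutation contributes to its leading term, so
\[
\Vol(\sigma)=\frac1{n!\,(1-\sigma^2)^n},\qquad\Vol''(0)=2n\Vol(0).
\]
By Theorem \ref{bound} in case (a), and by Theorem \ref{alg} in case (b), $X$ is an orbifold $(V\oplus V^*)/G$. Proposition \ref{group} identifies it with $S^n(\C^2)$.
\end{proof}

\section{Discussion}

The palindromic numerator is a property of $Z_n$ alone. It is therefore shared by every realization, including the cones $X^\flat$ of section 3. What singles out the symmetric product is the symplectic form. In particular, Theorem \ref{main} shows that $X^\flat$ admits no generically nondegenerate Poisson bracket of bidegree $(-1,-1)$.

The proof uses little of the partition function. In the hyperk\"ahler case it needs only the holomorphic series $Z_n(q,0)$, the coefficient of $q\bar q$, and the ratio $\Vol''(0)/\Vol(0)$. Since $i-j$ is the angular momentum of the descendants, this ratio measures the spread of angular momentum at high energy. Theorem \ref{bound} says that the logarithmic sector has the largest spread that a bigraded hyperk\"ahler cone of its dimension can have.

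In new massive gravity and in the higher spin theories there are several logarithmic towers \cite{GGV,MS19}. At fixed particle numbers, the Hilbert series is a product $Z_{n_1}\cdots Z_{n_r}$. Such a product also attains the bound, so all its hyperk\"ahler realizations are orbifolds $(V\oplus V^*)/G$. We have not identified $G$ when $r>1$.

\section{Conclusion and outlook}

We have shown that the $n$-particle logarithmic partition function determines the moduli space $S^n(\C^2)$ among hyperk\"ahler cones, and among chirally finite symplectic cones. We have also shown that it does not determine it among Calabi-Yau cones.

Two questions remain. First, the symplectic structure is a hypothesis here, and it would be interesting to derive it from the bulk theory. Second, we have not proved that chiral finiteness can be dropped from case (b) when no metric is given. Odaka's recent work on hyperk\"ahler cone structures on symplectic singularities \cite{Od} suggests a route. To follow it, one would have to check that those metrics satisfy Definition \ref{hk} for the given grading.

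\appendix
\section{The Levi form computation}\label{app}

We prove Eq.~(\ref{three}) at a point of $Y$ with $\rho=1$ and $s\neq0$, in the notation of Eq.~(\ref{vz}).

\paragraph{Tangency.}
The vector $v$ is the component of $k$ orthogonal to $u,Iu,Ju,Ku$. It satisfies $|v|^2=\langle v,k\rangle=a$, and it is orthogonal to $Ik$, $Jk$ and $Kk$. Since $\langle Ku,Jk\rangle=-s$ and $\langle u,k\rangle=0$, we have
\[
\langle z,Jk\rangle=a-\frac as\,s=0,\qquad\langle z,Kk\rangle=0 .
\]
Thus $v$ and $z$ are tangent to $Y$. We also record that $Iz=Kv-(a/s)Ju$ and $|z|^2=a+a^2/s^2$.

\paragraph{The function $\log\rho$.}
The vectors $v,Iv,z,Iz$ are orthogonal to $u$, and $\Hess\rho$ is twice the metric. Hence
\[
\mathcal D\log\rho=4|v|^2+4|z|^2=Q .
\]

\paragraph{The function $\log|s|$.}
By Eq.~(\ref{grads}), $d\mu(Iv)=-2a$, while $d\mu$ vanishes on $v$, $z$ and $Iz$. Also $\Lambda_y\mu=-4\langle IMy,y\rangle$. The operator $IM$ is symmetric and anticommutes with $J$, so $\Lambda_v\mu+\Lambda_{Jv}\mu=0$. Using $IMKu=-Jk$, we get
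\[
\Lambda_v\mu+\Lambda_z\mu=8\,\frac as\,\langle Jk,Jv\rangle+4\,\frac{a^2}{s^2}\,\langle Jk,Ku\rangle=\frac{4a^2}s .
\]
Therefore
\[
\Lambda_v\log|\mu|+\Lambda_z\log|\mu|=\frac{4a^2}{s^2}-\frac{(2a)^2}{s^2}=0,
\]
and $\mathcal D\log|\mu|=(8s+4a/s)(2a/s)=2Q$. Subtracting $\mathcal D\log\rho$ gives $\mathcal D\log|s|=Q$.

\paragraph{The function $U$.}
Let $\mathcal R$ be the curvature tensor. For a Killing field,
\[
\Hess w(y,y)=2|My|^2-2\langle\mathcal R(y,k)k,y\rangle .
\]
By the K\"ahler identities, the curvature terms for $y$ and $Iy$ add up to the bisectional curvature $\langle\mathcal R(y,Iy)Ik,k\rangle$. On a hyperk\"ahler manifold $\mathcal R(Jy,IJy)=-\mathcal R(y,Iy)$, so the curvature cancels in the sum over $v,Iv,Jv,Kv$:
\begin{equation}\label{trace}
(\Lambda_v+\Lambda_{Jv})w=8|Mv|^2 .
\end{equation}
The function $U$ is invariant under dilations and under $SU(2)$. Hence $\nabla U$ is orthogonal to $u,Iu,Ju,Ku$. From Eq.~(\ref{grads}) we have $Mk=-wu+\frac12w^2\nabla U$. Since $Mv=Mk-sIk$, this gives
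\[
Mv=-au-sIv+\tfrac12w^2\nabla U,\qquad|Mv|^2=aw-sw^2\,dU(Iv)+\tfrac14w^4|\nabla U|^2 .
\]
Along the four vectors $y=v,Iv,Jv,Kv$ we have $d\rho=0$ and $dw=-w^2dU$. These vectors are orthogonal of squared length $a$, so $\sum_y dw(y)^2\leq w^4a|\nabla U|^2$. Using Eq.~(\ref{trace}) and $a\leq w$, we obtain
\begin{align}
(\Lambda_v+\Lambda_{Jv})U&=\frac{8a}w-\frac{8|Mv|^2}{w^2}+\frac2{w^3}\sum_ydw(y)^2\nonumber\\
&\leq8s\,dU(Iv)-2w(w-a)|\nabla U|^2\;\leq\;8s\,dU(Iv).\label{LU}
\end{align}
Finally, differentiating $dU(Ju)=dU(Ku)=0$ gives
\[
\Hess U(y,Ju)=-dU(Jy),\qquad\Hess U(y,Ku)=-dU(Ky)
\]
for every $y$. It follows that $\Lambda_zU=\Lambda_{Jv}U+(4a/s)\,dU(Iv)$. Together with Eqs.~(\ref{Dop}) and (\ref{LU}), this proves $\mathcal DU\leq0$.

\end{document}
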